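\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\renewcommand\k{\mathfrak k}
\newcommand\kd{{\check{\mathfrak k}}}
\newcommand\dd{\mathfrak d}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\s{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\z{\mathfrak z}
\renewcommand\l{\lambda}
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\VV{\mathbb V}
\newcommand\vac{{\bf 1}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Op{Op}
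\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\Hom{Hom}

\begin{document}
\title[Critical embeddings and principal subalgebras]{Embeddings at the critical level and principal subalgebras of the Langlands dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the affine vertex algebras of critical level that occur inside simple vertex operator algebras of strong CFT type. They correspond bijectively to the subalgebras of the Langlands dual Lie algebra containing a fixed principal $sl(2)$. The ambient algebra and all its ordinary modules are direct sums of explicit indecomposable modules, with multiplicities determined by the character. As applications we prove a conjecture of Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se, identify the embedded algebra for each maximal embedding in their list, and decompose the Weyl vertex algebra under two families of dual pairs at the critical level.
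\end{abstract}
\maketitle

\section{Introduction}
Let $\k$ be a complex semisimple Lie algebra and let $V^c(\k)$ be its universal affine vertex algebra, with every simple ideal at its critical level. Let $V$ be a simple vertex operator algebra of strong CFT type, that is, $V=\bigoplus_{n\ge0}V_n$, $V_0=\C\vac$ and $L_1V_1=0$. By a {\it critical embedding} we mean a homomorphism $\Phi:V^c(\k)\to V$ sending $\k$ into $V_1$. This paper contains three results on such maps:
\begin{enumerate}
\item a classification of their images by the subalgebras $\dd$ of the Langlands dual $\kd$ which contain the principal $sl(2)$ (Theorem \ref{main});
\item a decomposition of every ordinary $V$-module into indecomposable $V^c(\k)$-modules, indexed by the dominant weights lying in $\dd$ (Theorem \ref{dec});
\item the determination of $\dd$ for the maximal embeddings listed in \cite{AKMPP}, including a proof of \cite[Conjecture 5.5]{AKMPP}, and explicit branching rules for free fields (Section \ref{EX}).
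\end{enumerate}

The theory of conformal embeddings asks two questions about an affine subalgebra of $V$: which quotient of the universal affine vertex algebra is it, and how does $V$ decompose over it? Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se \cite{AKMPP} took up these questions at the critical level. They found linear relations among quadratic Sugawara vectors. For $sl(n)\times sl(n)$ in $V_{-1}(sl(n^2))$ they conjectured that the higher Sugawara vectors of the two factors also agree, and that there are no further relations.

Gluings of Feigin--Frenkel centers are known in several particular algebras. The left and right centers agree, up to an involution, in the chiral differential operators on a group \cite{FG1}. Arakawa \cite{Ar} built the chiral algebras of class $\mathcal S$ by identifying centers, and Beem and Nair \cite{BN} did the same using a folded Lie algebra. For $sl(n)\times sl(n)$ in the Weyl vertex algebra the commutants were computed in \cite{CGL,LS}; the conjecture above is close to these results and to \cite{FG1}, and could probably be extracted from them. For general $V$ no constraint on the kernel seems to have been known beyond invariance under changes of coordinate. This is a weak condition: for $sl(3)$ it holds for the ideal generated by any power of the primary cubic Sugawara vector.

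In Section \ref{CL} we show that simplicity of $V$ leaves only finitely many possibilities. The image of the center is always freely generated, and it is the algebra of functions on $\dd$-opers. In particular, one quadratic relation between two simple factors forces their entire centers to coincide. The proof plays the invariant form of $V$ against the theorem of Frenkel and Gaitsgory that $V$ is supported on opers without monodromy. The monodromy equations give freeness at first order, and at second order they say that $\dd$ is closed under the bracket.

The decomposition theorem is proved in Section \ref{DT}. It uses the equivalence of categories of \cite{FG4} and an argument in the style of Kashiwara's lemma. The idea of such an argument is taken from the description of chiral differential operators in \cite{FG1,FG4}. There the necessary vector fields come from deforming the level. Here no deformation is given, and we construct them inside $V$ from the invariant form. The last section treats the examples.

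\section{Opers and the critical level}
We keep $V$ and $\Phi$ as above, and we often omit $\Phi$ from the notation. For $a\in V_d$ write $Y(a,t)=\sum a_{(n)}t^{-n-1}=\sum a_nt^{-n-d}$. By \cite{Li}, $V$ has a nondegenerate symmetric invariant form with $\langle\vac,\vac\rangle=1$. If $a\in V_d$ and $L_1a=0$, then
\begin{equation}\label{adj}
\langle a_nu,v\rangle=(-1)^d\langle u,a_{-n}v\rangle .
\end{equation}
A graded space $N=\bigoplus_{\Delta\in\C}N_\Delta$ has {\it positive energy} if, for each $\Delta$, $\dim N_\Delta<\infty$ and $N_{\Delta-n}=0$ for all large integers $n$. In a positive energy module the mode $a_n$ is required to have degree $-n$.

\subsection{Principal subalgebras}\label{PS}
Let $\h$ be a Cartan subalgebra of $\k$, $r$ its dimension, $P^+$ the set of dominant integral weights and $\rho$ the Weyl vector. The dual algebra $\kd$ has Cartan subalgebra $\h^*$, and its simple roots $\gamma_1,\dots,\gamma_r$ are the simple coroots of $\k$. Fix a principal triple $\{e,2\rho,f\}$ in $\kd$, with span $\s$. We call a subalgebra $\dd\subset\kd$ {\it principal} if it contains $\s$, and we put $\ft=\dd\cap\h^*$.

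We recall some standard facts. The $\s$-module $\kd$ is a sum of irreducible modules of odd dimension at least $3$ \cite{Ko1}. So the radical of a principal $\dd$ is its own bracket with $\s$, and consists of nilpotent elements. If nonzero, it would meet $\h^*$. Hence $\dd$ is semisimple, $\ft$ is a Cartan subalgebra, and $\s$ is principal in $\dd$. The number of simple ideals of $\dd$ is therefore the multiplicity of the adjoint $\s$-module in $\dd$. In particular, each simple ideal of $\kd$ receives a nonzero projection from exactly one simple ideal of $\dd$. The $\ft$-weight components of $e$ lie in $\dd$, so each $\gamma_i$ restricts to a simple root of $\dd$. Thus $\ft$ is defined by equalities between Dynkin labels.

If $\kd$ is simple, the principal subalgebras other than $\s$ and $\kd$ are \cite{Dy}
$$
C_n\subset A_{2n-1},\quad B_n\subset A_{2n},\quad B_{n-1}\subset D_n,\quad G_2\subset B_3,\,D_4,\,A_6,\quad F_4\subset E_6 .
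$$
We shall use the following consequence of this list.
\begin{itemize}
\item[$(\dagger)$] If $\k$ is simple and classical, the highest weight $\omega_1$ of its defining representation lies in no proper principal subalgebra of $\kd$, except the standard $so(2m-1)\subset so(2m)$.
\end{itemize}

Choose a basis $u_1,\dots,u_r$ of the centralizer $\kd^e$ with $[\rho,u_i]=(d_i-1)u_i$, so that $d_i\ge2$. The affine space $f-\rho+\kd^e$ is conjugate to Kostant's slice \cite{Ko2}. For $\l\in P^+$ it therefore contains a unique element
$$a_\l=f-\rho+\sum_i c_i(\l)u_i$$
conjugate to $-(\l+\rho)$, and $a_0=f-\rho$. A dominant element of $\ft$ is dominant for $\kd$. Comparing the slices of $\dd$ and $\kd$, we get
\begin{equation}\label{ind}
a_\l\in\dd\iff\l\in\ft .
\end{equation}
Let $\kd(n)$ be the eigenspace of $\ad a_\l$ with eigenvalue $n\in\Z$, and let $\pr_n$ be the projection onto it. For $\l\in\ft$ put $\dd(n)=\dd\cap\kd(n)$ and
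$$
z^\dd_\l(q)=\prod_{n\ge1}(1-q^n)^{\dim\dd(n)-\rk\dd}
=\frac{\prod_{\gamma\in\Delta^+(\dd)}(1-q^{\gamma(\l+\rho)})}{\varphi^{\rk\dd}},\qquad\varphi=\prod_{n\ge1}(1-q^n).
$$
Note that
\begin{equation}\label{onto}
\pr_n:\dd^e\to\dd(n)\ \text{ is surjective.}
\end{equation}
Indeed $\dd=\dd^e\oplus[f,\dd]$, and $\ad a_\l-n$ differs from $\ad f$ by an operator which does not lower the $\ad\rho$-degree. Descending induction on this degree gives $\dd=\dd^e+(\ad a_\l-n)\dd$.

\subsection{The center}
By the Feigin--Frenkel theorem \cite{FF}, \cite[Chapter 4]{Fr}, the center $\z=\z(\k)$ of $V^c(\k)$ is the algebra of differential polynomials in vectors $S_1,\dots,S_r$ of weights $d_1,\dots,d_r$. The fields $S_i(t)=\sum S_{i,n}t^{-n-d_i}$ are identified, compatibly with changes of coordinate, with the coefficients of the $\kd$-oper
\begin{equation}\label{oper}
\nabla=\partial_t+f+\sum_iS_i(t)u_i .
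\end{equation}
The tensor $\sum S_i\otimes u_i$ does not depend on the basis. The transformation law of \eqref{oper} reads
\begin{equation}\label{law}
L_nS_i=0\quad(n\ge1,\ n\ne2),\qquad\sum_iL_2S_i\otimes u_i\in\C^\times\,\vac\otimes e .
\end{equation}
Given a principal $\dd$, choose the basis so that $\{u_i\}_{i\in B}$ is a basis of $\dd^e$. Let $I_\dd\subset\z$ be the differential ideal generated by the $S_j$ with $j\notin B$. Then $\z/I_\dd$ is the algebra of functions on $\dd$-opers on the disc.

Let $\VV^\l$ be the Weyl module of critical level, graded starting from $0$. A $V^c(\k)$-module is {\it spherical} if the action of $\k[[t]]$ on it is integrable.

\begin{theorem}[Frenkel--Gaitsgory]\label{FG}\
\begin{enumerate}
\item \cite{FG3} The center acts on $\VV^\l$ through the algebra $\Fun\Op^\l$ of functions on monodromy-free opers with regular singularity and residue $-(\l+\rho)$; in particular $S_{i,0}$ acts as $c_i(\l)$. This algebra equals $\operatorname{End}\VV^\l$, its character is $z^\kd_\l(q)$, and $\VV^\l$ is free over it.
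\item \cite[Corollary 1.11]{FG2}, \cite{FG4} Every spherical module is supported, scheme-theoretically, on the ind-scheme $\Op^{\rm unr}$ of opers on the punctured disc which are trivial as local systems. The reduced part of $\Op^{\rm unr}$ is $\bigsqcup_\l\Op^\l$.
\item \cite{FG4} The Drinfeld--Sokolov functor $\Psi$ is an equivalence between spherical modules and discrete modules over the center supported on $\Op^{\rm unr}$. It commutes with the $S_{i,n}$, and $\Psi(\VV^\l)=\Fun\Op^\l$.
\end{enumerate}
\end{theorem}

The references treat simple $\k$; the general case follows by taking one simple ideal at a time. By (3), every submodule of $V^c(\k)=\VV^0$ is generated by its intersection with $\z$.

A positive energy module $N$ is spherical and is filtered by quotients of shifted Weyl modules. Hence $N=\bigoplus_\l N^{[\l]}$, where the operators $S_{i,0}-c_i(\l)$ are locally nilpotent on the {\it block} $N^{[\l]}$. The functor $\Psi$ is compatible with loop rotation, so it is also an equivalence on graded objects. On each block we normalize degrees so that $\Psi(\VV^\l)$ starts in degree $0$. Up to shift, the only graded simple object of the block is $\mathbb L^\l=\Psi^{-1}(\C)$. Taking composition series up to any given degree, we find for $N=N^{[\l]}$
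\begin{equation}\label{chPsi}
\ch N=\ch\Psi(N)\cdot\ch\mathbb L^\l,\qquad\ch\mathbb L^\l=\ch\VV^\l/z^\kd_\l(q).
\end{equation}

\subsection{The monodromy equations}
Let $X$ be a set of variables of integer degrees, with finitely many in each degree. We denote by $\C\{X\}$ the direct sum over $m$ of the spaces of all, possibly infinite, linear combinations of monomials of degree $m$. The {\it order} of a monomial is its number of factors, and $F^{(p)}$ is the part of order $p$ of $F$. Homogeneous series without constant term can be substituted for variables of the same degree. Working order by order, one sees that homogeneous series with nonzero constant term are invertible and that the implicit function theorem holds.

Suppose the variables act on a positive energy space as commuting operators of the given degrees, those of degree zero being locally nilpotent. A given vector is then killed by all but finitely many monomials of a given degree. So $\C\{X\}$ acts, compatibly with substitutions. If the commutators of a homogeneous operator $Q$ with the variables are given by series, then so is $[Q,F]=\sum_\xi\frac{\partial F}{\partial\xi}[Q,\xi]$.

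Fix $\l\in P^+$. Let $R_\l=\C\{x_{i,n}\}$, where $x_{i,n}=S_{i,n}-\delta_{n,0}c_i(\l)$ has degree $-n$. This algebra acts on every block $N^{[\l]}$. The gauge transformation $t^\rho$ turns $t\nabla$ into
$$t\partial_t+a_\l+x,\qquad x=\sum_{i,n}x_{i,n}t^{-n}u_i .$$
Consider series $v=\sum v_nt^{-n}$ in which $v_n\in\kd\otimes R_\l$ has degree $-n$ and no constant term. Put $D=t\partial_t+\ad a_\l$ and $\pr v=\sum\pr_n(v_n)t^{-n}$. Then $D$ vanishes on the image of $\pr$ and is invertible on its kernel. There are unique series $y,\mu$ with $\pr y=0$, $\pr\mu=\mu$ and
$$e^{\ad y}(t\partial_t+a_\l+x)=t\partial_t+a_\l+\mu .$$
Indeed, the part of order $p$ of this equation is
\begin{equation}\label{rec}
\mu^{(p)}+Dy^{(p)}=x^{(p)}+\Lambda_p,
\end{equation}
where $\Lambda_p$ is a Lie polynomial in the parts of $x$, $y$, $Dy$ of order less than $p$, with
$$\Lambda_1=0,\qquad\Lambda_2=[y^{(1)},x^{(1)}]-\tfrac12[y^{(1)},Dy^{(1)}].$$
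The recursion remains valid after substituting series for the $x_{i,n}$. It shows that if $x$ takes values in an $\ad a_\l$-stable subalgebra, then so do $y$ and $\mu$. It also gives
\begin{equation}\label{lin}
\mu_n^{(1)}=\sum_ix_{i,n}\pr_n(u_i).
\end{equation}

\begin{lemma}\label{mon}
A positive energy $R_\l$-module is supported on $\Op^{\rm unr}$ if and only if it is killed by the coordinates of all the $\mu_n$.
\end{lemma}
\begin{proof}
We may assume that the module is a graded quotient algebra $C$ of $R_\l$. Since $C$ is bounded below, $e^{\ad y}$ is a gauge transformation over $C((t))$. If $\mu=0$ in $C$, the connection is trivial, because $a_\l$ is conjugate to a cocharacter of the adjoint group.

Conversely, let $\mathfrak a=\bigoplus_n\kd(n)t^{-n}\otimes C$, so that $\kd\otimes C((t))=\mathfrak a((t))$. The operator $D+\ad\mu$ acts on $t^k\mathfrak a$ as $k+\ad\mu$, which is invertible for $k\ne0$. Hence horizontal sections of the adjoint bundle are killed by $\ad\mu$. If the connection is trivial they span $\kd\otimes C((t))$ over $C((t))$, so $\mu=0$.
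\end{proof}

\section{Classification of critical embeddings}\label{CL}
\begin{theorem}[{\bf Classification Theorem}]\label{main}
For every critical embedding $\Phi:V^c(\k)\to V$ there is a unique principal subalgebra $\dd\subset\kd$ such that
$$\operatorname{Im}\Phi=V^c(\k)/\langle I_\dd\rangle,\qquad\Phi(\z)=\z/I_\dd .$$
Every principal subalgebra of $\kd$ arises in this way.
\end{theorem}

We call $\dd$ the {\it dual algebra} of $\Phi$. It is determined by $I_\dd$, because $\dd^e$ generates $\dd$ as an $\s$-module. Put $I=\z\cap\ker\Phi$. Since $I$ generates $\ker\Phi$, for the first assertion we have to show that $I=I_\dd$ for some $\dd$.

The currents are primary in $V$, so $I$ is stable under $L_n$ for $n\ge-1$. Let $\z_+$ be the augmentation ideal of $\z$. Under $L_{-1},L_0,L_1$, the space $\z_+/\z_+^2$ is a sum of irreducible lowest weight modules generated by the $S_i$. We can therefore choose the basis $\{u_i\}$ and a set $B$ so that the image of $I$ in $\z_+/\z_+^2$ is spanned by the $\partial^kS_j$, $j\notin B$. Let $\z_B$ be the differential subalgebra generated by the $S_i$, $i\in B$. Then $I\cap\z_B\subset\z_+^2$. By induction on the weight, there are $F_j\in\z_B\cap\z_+^2$ of weight $d_j$ with
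$$S_j-F_j\in I\qquad(j\notin B).$$
Write $\kd=\m\oplus\m'$, where $\m$ and $\m'$ are the $\s$-modules generated by the $u_i$ with $i\in B$ and with $i\notin B$ respectively.

We work in the block $V^{[0]}$, which contains $\vac$. Since $a_0\in\s$, it follows from \eqref{onto} that the vectors $u_i^n=\pr_n(u_i)$ with $|n|<d_i$ form a basis of the $\s$-module generated by $u_i$; the other $u_i^n$ vanish. The modes of $S_j-F_j$ kill $V^{[0]}$. So do the $\m$-coordinates of $\mu$, by Theorem \ref{FG}(2) and Lemma \ref{mon}. By \eqref{lin}, the linear terms of these series are the $x_{j,n}$ with $j\notin B$ and the $x_{i,n}$ with $i\in B$, $|n|<d_i$. The remaining variables are
$$\a=\{x_{i,-n}\mid i\in B,\ n\ge d_i\},\qquad\b=\{x_{i,n}\mid i\in B,\ n\ge d_i\}.$$
Solving the equations, we get a substitution
$$\pi:R_0\to P=\C\{\a,\b\}$$
such that $F$ and $\pi(F)$ act in the same way on $V^{[0]}$. It sends the eliminated variables to series of order at least $2$. Thus, for $i\in B$, the linear part of $\pi(S_i(t))$ is
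$$\bar S_i(t)=\sum_{|n|\ge d_i}x_{i,n}t^{-n-d_i}.$$
A monomial of $P$ has {\it bidegree} $(a,b)$ if its $\a$-part has degree $a$ and its $\b$-part has degree $-b$. The action on the vacuum of $V^c(\k)$ identifies $\C[\a]$ with $\z_B$.

\begin{lemma}\label{faith}
Assume that $I\cap\z_B$ vanishes in weights less than $w$.
\begin{enumerate}
\item For $b<w$, the monomials in $\b$ of degree $-b$ are linearly independent as maps $V^{[0]}_b\to V_0$.
\item If a homogeneous $F\in P$ kills $V^{[0]}$, its components $F_{a,b}$ with $a,b<w$ are zero.
\end{enumerate}
\end{lemma}
\begin{proof}
A polynomial $Q(\b)$ of degree $-b$ kills $V_b^{[\l]}$ for $\l\ne0$, because $V_0\subset V^{[0]}$. Suppose it also kills $V_b^{[0]}$. By \eqref{adj} and \eqref{law} we get $\langle Q^*(\a)\vac,V_b\rangle=0$, where $Q^*$ is obtained by the substitution $x_{i,n}\mapsto(-1)^{d_i}x_{i,-n}$. Hence $Q^*(\a)\vac=0$ and $Q=0$. This proves (1).

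For (2), take a nonzero $F_{a,b}$ with $b$ minimal; then $a$ is minimal too. Suppose $a,b<w$. The other components of $F$ kill $V_b$, so $F_{a,b}$ kills $V_b^{[0]}$. Write $F_{a,b}=\sum_kP_k(\a)Q_k(\b)$ with linearly independent $P_k$. The vectors $P_k(\a)\vac$ are independent in $V$, so each $Q_k$ kills $V_b^{[0]}$. By (1), $F_{a,b}=0$, a contradiction.
\end{proof}

\begin{lemma}\label{mixed}
Let $G\in\z_B$ be nonzero and homogeneous of weight $w$ and of order $p\ge2$. Then $G(\bar S(t))$ has a nonzero component of some bidegree $(a,b)$ with $0<a,b<w$. In particular, its $n$-th mode is nonzero for some $|n|<w$.
\end{lemma}
\begin{proof}
Choose $i$ such that $S_i$ or one of its derivatives occurs in $G$. Let $k$ be maximal with $H=\partial G/\partial(\partial^kS_i)\ne0$. The weight $a=w-d_i-k$ of $H$ is positive, since $p\ge2$. The terms of $G(\bar S(t))$ whose $\b$-part is exactly $x_{i,d_i}$ add up to
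$$x_{i,d_i}\sum_{l\le k}\frac{\partial G}{\partial(\partial^lS_i)}(S^+(t))\,\partial_t^l\,t^{-2d_i},$$
where $S^+(t)$ is the regular part of $\bar S(t)$. The $l$-th summand has $\a$-degree at least $w-d_i-l$. So the part of $\a$-degree $a$ is $x_{i,d_i}H(S^+(0))\,\partial_t^kt^{-2d_i}\ne0$. Take $b=d_i$ and $n=b-a$.
\end{proof}

\begin{lemma}\label{free}
We have $I\cap\z_B=0$, and $P$ acts faithfully on $V^{[0]}$.
\end{lemma}
\begin{proof}
Otherwise take a nonzero homogeneous $G\in I\cap\z_B$ of minimal weight $w$. Let $G^{(p)}$ be its part of lowest order, so $p\ge2$. The series $\pi(G_n)$ kill $V^{[0]}$, and their parts of order $p$ are the modes of $G^{(p)}(\bar S(t))$. Lemma \ref{mixed} now contradicts Lemma \ref{faith}(2). Hence $I\cap\z_B=0$, and Lemma \ref{faith} applies for every $w$.
\end{proof}

So far we have not used the $\m'$-coordinates of $\mu$. They also kill $V^{[0]}$, so faithfulness gives $\pi(\mu)=0$.

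\begin{lemma}\label{sub}
The space $\m$ is a Lie subalgebra of $\kd$, and $F_j=0$ for all $j\notin B$.
\end{lemma}
\begin{proof}
We write $x,y$ for their images under $\pi$ and use \eqref{rec} with $\mu=0$. We have $Dy^{(1)}=x^{(1)}=\sum_{i\in B}t^{d_i}\bar S_i(t)u_i$, and therefore
\begin{equation}\label{second}
\pr\bigl(x^{(2)}+\tfrac12[y^{(1)},x^{(1)}]\bigr)=0 .
\end{equation}
Fix $i,k\in B$ and $n\in\Z$. For large $m$, consider the coefficient of $x_{i,m}x_{k,n-m}t^{-n}$ in \eqref{second}. The coefficient of $x_{i,m}t^{-m}$ in $y^{(1)}$ is $\sum_au_i^a/(a-m)$. So the bracket contributes
$$
\frac12\sum_{a+b=n}\Bigl(\frac1{a-m}-\frac1{b-n+m}\Bigr)[u_i^a,u_k^b]=\sum_a\frac{[u_i^a,u_k^{n-a}]}{a-m}.
$$
The $\m'$-component of $x^{(2)}$ is $\sum_jt^{d_j}F_j^{(2)}(\bar S(t))u_j$. Since the $F_j$ are differential polynomials, its contribution is a polynomial in $m$. Thus the $\m'$-component of our coefficient is a rational function of $m$ which vanishes at all large integers. Its residues are zero, that is, $[u_i^a,u_k^{n-a}]\in\m$ for all $a$. These brackets span $[\m,\m]$, so $\m$ is a subalgebra.

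Suppose now that some $F_j$ is nonzero, and let $p\ge2$ be the lowest order occurring in any of them. In orders less than $p$ the series $x$ takes values in $\m$. By \eqref{rec} so does $y$, and hence $\Lambda_p$ takes values in $\m$. The $\m'$-component of \eqref{rec} then gives
$$\sum_{j\notin B}\ \sum_{|n|<d_j}F_j^{(p)}(\bar S)_n\,t^{-n}u_j^n=0 .$$
The $u_j^n$ are linearly independent, so this contradicts Lemma \ref{mixed}.
\end{proof}

By Lemmas \ref{free} and \ref{sub}, $I$ is the differential ideal generated by the $S_j$, $j\notin B$. As $I$ is proper and $L_2$-stable, \eqref{law} shows that $e\in\m$. Hence $\dd=\m$ is principal and $I=I_\dd$. This proves the first assertion of Theorem \ref{main}. From now on we identify $\Phi(\z)$ with $\z_B$.

The next lemma will be used both for the converse and in Section \ref{DT}.

\begin{lemma}\label{dual}
There are vectors $p_i\in V_{d_i}^{[0]}$, $i\in B$, such that
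\begin{equation}\label{pi}
S_{k,n}\,p_i=\delta_{ik}\delta_{n,d_i}\vac\qquad(k\in B,\ n\ge d_k).
\end{equation}
They satisfy $(p_i)_{(s)}S_k\in\z_B$ for $s\ge0$, and $(p_i)_{(d_i+d_k-1)}S_k=\pm\delta_{ik}\vac$.
\end{lemma}
\begin{proof}
We first derive the last statement from \eqref{pi}. Any series in $P$ maps $p_i$ into $\C[\a]p_i+\z_B$. If $n>-d_k$, then $\pi(S_{k,n})$ kills $\vac$, so each of its monomials contains a variable from $\b$. Hence $S_{k,n}p_i\in\z_B$. Moreover $S_{k,d_i}p_i=\delta_{ik}\vac$. For $d_k\le d_i$ this is \eqref{pi}, and for $d_k>d_i$ it follows from \eqref{adj} and $S_{k,-d_i}\vac=0$. Skew-symmetry now gives the statement. Consequently, on the block $\l$ of any positive energy $V$-module, the commutator
\begin{equation}\label{comm}
[p_{i,-n},S_{k,n'}]=\sum_{s=0}^{d_i+d_k-1}\binom{d_i-1-n}{s}\bigl((p_i)_{(s)}S_k\bigr)_{n'-n}
\end{equation}
is given by a series in $R_\l$. Its constant term has the form $\delta_{nn'}H^\l_{ik}(n)$, where $H^\l_{ik}$ is a polynomial. For $\l=0$ only the last summand contributes, and $H^0_{ik}(n)=\pm\delta_{ik}\binom{d_i-1-n}{2d_i-1}$.

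We construct $p_i$ by induction on $d=d_i$. Let $E$ be the finite set of variables $x_{k,n}\in\b$ with $n<d$. For these $k$ the vector $p_k$ is already available. The commutators of the corresponding $p_{k,-n}$ with the elements of $E$ form a matrix over $P$ with invertible constant term. Inverting it, we get operators $\partial_\xi$ on $V^{[0]}$, $\xi\in E$, of positive degree, with $[\partial_\xi,\xi']=\delta_{\xi\xi'}$ for $\xi'\in E$ and $[\partial_\xi,P]\subset P$.

By Lemma \ref{faith}(1) there is $v\in V_d^{[0]}$ with $x_{i,d}v=\vac$ which is killed by all other monomials in $\b$ of degree $-d$. Put
$$p_i=\prod_{\xi\in E}\Bigl(\sum_{l\ge0}\frac{\partial_\xi^{\,l}\,\xi^l}{l!}\Bigr)v,$$
the product being taken in any order. The factor indexed by $\xi$ maps into $\ker\xi$ and commutes with the other elements of $E$. So $E$ kills $p_i$.

It remains to see that $\eta p_i=\eta v$ for $\eta\in\b$ of degree $-d$. The difference $p_i-v$ is a combination of vectors $\partial_{\xi_1}\cdots\partial_{\xi_l}\xi_1\cdots\xi_lv$ with $l\ge1$. Apply $\eta$ and commute it past the $\partial_\xi$. The result lies in $V_0$, so every term with some $\partial_\xi$ on the left is zero. We are left with $F\xi_1\cdots\xi_lv$ for some $F\in P$. For the same reason, monomials containing a variable from $\a$ contribute zero. The other monomials have degree $-d$ and are divisible by $\xi_1\in E$, so they kill $v$.
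\end{proof}

We now prove that every principal $\dd$ occurs. Let $V$ be the tensor product of two universal affine vertex algebras of $\k$, at irrational levels whose sum is critical. It is simple and of strong CFT type. The diagonal map $V^c(\k)\to V$ is injective by the PBW theorem, so its dual algebra is $\kd$. Choose the basis so that $\{u_i\}_{i\in B}$ spans $\dd^e$. Apply Lemma \ref{dual} with the full index set $\{1,\dots,r\}$, and let $U\subset V$ be the vertex subalgebra generated by the conformal vector $\omega$, by $\k$, and by the $p_i$ with $i\in B$.

We claim that $g_{(s)}I_\dd\subset I_\dd$ for $s\ge0$ and each of these generators $g$. The $g_{(s)}$ act on $\z$ by derivations and $[g_{(s)},\partial]=sg_{(s-1)}$, so it is enough to apply them to $S_j$, $j\notin B$. For $g\in\k$ the result is zero, and for $g=\omega$ we use \eqref{law}. For $g=p_i$, by skew-symmetry and \eqref{pi}, we need $S_{j,n}p_i\in I_\dd$ when $|n|<d_j$. A solution of the monodromy equations for $\dd$ is also a solution for $\kd$. By uniqueness, $\pi(S_{j,n})$ vanishes when the variables with index outside $B$ are set to zero. So each monomial of $\pi(S_{j,n})$ contains such a variable, and it also contains a variable from $\b$. The claim follows from \eqref{pi}.

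Consider now a product of modes of the generators with one mode $a_{(n)}$, $a\in I_\dd$, inserted. Its vacuum expectation value is zero, by induction on the length. Indeed, modulo shorter products of the same kind, we can move $a_{(n)}$ to the right end if $n\ge0$ and to the left end if $n<0$. Hence $I_\dd$ lies in the radical of the form restricted to $U$. The quotient of $U$ by this radical has a nondegenerate invariant form and a one-dimensional space of weight zero, so it is simple and of strong CFT type. No nonzero combination of the $S_i$, $i\in B$, vanishes in it, because $\langle S_k,p_i\rangle=\pm\delta_{ik}$. Its dual algebra is therefore $\dd$. The proof of Theorem \ref{main} is complete.

\begin{cor}\label{quad}
The number of simple ideals of $\dd$ equals the dimension of the span in $V$ of the quadratic Sugawara vectors of the simple ideals of $\k$. If these vectors are proportional in $V$ for two simple ideals $\k_1,\k_2$, then $\Phi(\z(\k_1))=\Phi(\z(\k_2))$.
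\end{cor}
\begin{proof}
Both numbers count the $i\in B$ with $d_i=2$. For the second statement we may take $\k=\k_1\oplus\k_2$. Then $\dd$ is simple, so $\dd^e$ projects injectively to $\kd_1^e$ and to $\kd_2^e$. Hence either center surjects onto $\z/I_\dd$.
\end{proof}

\section{Decomposition Theorem}\label{DT}
Fix a principal $\dd$, a basis adapted to it, and $\l\in P^+\cap\ft$. For $n\in\Z$ let $K_n$ be the kernel of $\pr_n:\dd^e\to\dd(n)$. By \eqref{onto} it has dimension $\rk\dd-\dim\dd(n)$; in particular $K_0=0$. Choose once and for all $B_n\subset B$ such that the coordinates indexed by $B_n$ form a basis of $K_n^*$. In this section we put
$$\a=\{x_{k,n}\mid n<0,\ k\in B_n\},\qquad\b=\{x_{k,n}\mid n>0,\ k\in B_n\}.$$
If the $x_{j,n}$ with $j\notin B$ are set to zero, $\mu$ takes values in $\dd$. By \eqref{lin} and \eqref{onto}, the equations $\mu=0$ then express all the other variables in terms of $\a$ and $\b$. This defines a substitution $R_\l\to P_\l=\C\{\a,\b\}$ which kills $\mu$. Consider the $P_\l$-module
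$$N_\l=\C[\a]\otimes\C[\b]^*,$$
where $\C[\b]^*$ is the graded dual. It is supported on $\Op^{\rm unr}$ by Lemma \ref{mon}, so we can define
$$T^\dd_\l=\Psi^{-1}(N_\l).$$

The module $N_\l$ has an infinite increasing filtration by shifted copies of $\C[\a]$. This algebra is reduced, hence is a quotient of $\Fun\Op^\l$. So $T^\dd_\l$ has positive energy and is an infinite successive extension of shifted copies of one quotient of $\VV^\l$. It is indecomposable as a graded module, because every nonzero graded summand of $N_\l$ contributes a nonzero summand to the common kernel $\C[\a]$ of $\b$. By \eqref{chPsi},
\begin{equation}\label{chT}
\ch T_\l^\dd=\frac{z^\dd_\l(q)^2}{z^\kd_\l(q)}\,\ch\VV^\l .
\end{equation}
We write $\ch\VV^\l=\chi_\l/\Pi$, where $\chi_\l$ is the character of the irreducible $\k$-module and $\Pi^{-1}=\ch V^c(\k)$.

\begin{theorem}[{\bf Decomposition Theorem}]\label{dec}
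Let $\Phi:V^c(\k)\to V$ be a critical embedding with dual algebra $\dd$, and let $W$ be a positive energy $V$-module, for instance $V$ itself. There are graded vector spaces $M_\l$ such that, as a graded $V^c(\k)$-module,
$$W\cong\bigoplus_{\l\in P^+\cap\dd}M_\l\otimes T^\dd_\l .$$
Moreover $\Hom(\VV^\l,W)\cong M_\l\otimes\C[\a]$. The multiplicities are determined by
\begin{equation}\label{mult}
\Pi\cdot\ch W=\sum_{\l\in P^+\cap\dd}\ch M_\l\cdot\frac{z^\dd_\l(q)^2}{z^\kd_\l(q)}\,\chi_\l .
\end{equation}
\end{theorem}

In particular $V$ is never semisimple, and never finitely generated, as a $V^c(\k)$-module.

For the proof, we may assume that the degrees of $W$ lie in one coset of $\Z$. Let $W^{[\l]}\ne0$. The $S_j$ with $j\notin B$ act by zero, so $c_j(\l)=0$, and $\l\in\ft$ by \eqref{ind}. By Lemma \ref{mon}, $R_\l$ acts on $W^{[\l]}$ and on $\Psi(W^{[\l]})$ through $P_\l$.

\begin{lemma}\label{vf}
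For every finite set $E\subset\a\cup\b$ there are operators $\partial_\xi$ on $W^{[\l]}$, $\xi\in E$, of degree $-\deg\xi$, such that $[\partial_\xi,\xi']=\delta_{\xi\xi'}$ for $\xi,\xi'\in E$.
\end{lemma}
\begin{proof}
Consider the matrix $H(n)=(H^\l_{ik}(n))_{i,k\in B}$ defined after \eqref{comm}. Its $(i,k)$ entry has degree at most $d_i+d_k-1$ in $n$. By Lemma \ref{dual}, equality holds exactly when $i=k$. So $\det H$ is a nonzero polynomial of degree $\sum_{i\in B}(2d_i-1)=\dim\dd$.

The coordinates of $[p_{i,-n},\mu_n]$ are series of degree zero which kill $W^{[\l]}\ne0$. They are not invertible, so their constant terms vanish. By \eqref{lin} this means $\sum_kH_{ik}(n)\pr_n(u_k)=0$. Thus the rows of $H(n)$ lie in $K_n$, and $H(n)$ has corank at least $\dim\dd(n)$. Therefore
$$
\dim\dd=\sum_n\dim\dd(n)\le\sum_n\operatorname{corank}H(n)\le\deg\det H=\dim\dd .
$$
Equality holds throughout, so the rows of $H(n)$ span $K_n$ for every $n$.

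Taking linear combinations of the $p_{i,-n}$, we obtain operators $p_\xi$, $\xi\in E$, such that the matrix $([p_\xi,\xi'])$ over $P_\l$ has the identity as its constant term. Multiplying on the left by its inverse gives the $\partial_\xi$.
\end{proof}

For a $P_\l$-module $N$ and $E\subset\b$, let $N^E$ be the common kernel of $E$. Consider the following condition.
\begin{itemize}
\item[$(*)$] For every finite $E\subset\b$, each $\eta\in\b\setminus E$ is surjective on $N^E$, and any distinct elements $\a_1,\dots,\a_k$ of $\a$ form a regular sequence on $N^E$.
\end{itemize}

\begin{lemma}\label{str}
A positive energy $P_\l$-module satisfying $(*)$ is isomorphic to $M\otimes N_\l$ for some graded vector space $M$.
\end{lemma}
\begin{proof}
Up to any given degree, $N^\b$ agrees with $N^E$ for large finite $E$. So $\a$ is a regular sequence on $N^\b$, and $N^\b\cong M\otimes\C[\a]$ is free. The exact sequences $0\to N^{E\cup\{\eta\}}\to N^E\xrightarrow{\eta}N^E\to0$ give
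\begin{equation}\label{count}
\ch N=\ch N^\b\cdot\ch\C[\b]^* .
\end{equation}
Let $N_{(b)}$ be the subspace killed by all polynomials in $\b$ of degree less than $-b$. These subspaces exhaust $N$. The natural $\C[\a]$-linear maps $N_{(b)}/N_{(b-1)}\to\Hom(\C[\b]_{-b},N^\b)$ are injective, hence bijective by \eqref{count}. So the subquotients are free over $\C[\a]$, and there is a graded $\C[\a]$-linear projection $\sigma:N\to N^\b$. The map
$$N\to N^\b\otimes\C[\b]^*,\qquad v\mapsto\bigl(Q\mapsto\sigma(Qv)\bigr),$$
commutes with $\a$ and $\b$. It is injective on $N^\b$, hence injective. By \eqref{count} it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
We check $(*)$ for $N=W^{[\l]}$. Apply Lemma \ref{vf} to $E\cup\{\eta,\a_1,\dots,\a_k\}$. The operator $\partial_\eta$ preserves $N^E$, and $\eta$ is locally nilpotent. For $v\in N^E$ we have
$$v=-\eta\sum_{l\ge0}\frac{\partial_\eta^{\,l+1}\eta^l}{(l+1)!}\,v,$$
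so $\eta$ is surjective. The operator $\partial=\partial_{\a_k}$ acts on $N^E/(\a_1,\dots,\a_{k-1})N^E$. It has negative degree, so it is locally nilpotent. If $\a_kv=0$ in this quotient, then $\a_k\partial^{l+1}v=-(l+1)\partial^lv$ for all $l$, and descending induction gives $v=0$.

Condition $(*)$ involves only kernels and cokernels of central operators. It therefore passes to $\Psi(W^{[\l]})$. Lemma \ref{str} gives $\Psi(W^{[\l]})\cong M_\l\otimes N_\l$, and we apply $\Psi^{-1}$.

The space $\Hom(\VV^\l,W)$ consists of the vectors of $\Psi(W^{[\l]})$ killed by the ideal of $\Op^\l$. This ideal contains $\b$ and kills $\C[\a]$, so the space is $M_\l\otimes\C[\a]$. Finally, \eqref{mult} follows from \eqref{chT}.
\end{proof}

\begin{rem}
Both theorems apply to a simple $\frac12\Z_{\ge0}$-graded vertex operator superalgebra with $V_0=\C\vac$ and $L_1V_1=0$. Its even vectors of integer weight are the fixed points of a finite group. They form a simple vertex operator algebra, over which the whole superalgebra is a positive energy module.
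\end{rem}

\section{Maximal embeddings}\label{EX}
\subsection{The dual algebras}
The table below contains the embedding of \cite[Section 5.2]{AKMPP} as case (0), followed by the seven families of \cite[Section 5.4]{AKMPP}. In each case $V$ is the simple affine vertex algebra $V_k(\g)$.

\begin{theorem}\label{table}
The dual algebras are as follows. When $\dd=\kd$, the map $\Phi$ is injective. In the other cases $\dd$ is embedded diagonally.
$$
\begin{array}{clcl}
&\k\subset\g&k&\dd\\ \hline
(0)&sl(n)\times sl(n)\subset sl(n^2),\ n\ge2&-1&sl(n)\\
(1)&sp(2n)\times sp(2n)\subset so(4n^2),\ n\ge2&-1-1/n&\kd\\
(2)&so(n)\times so(n)\subset so(n^2),\ n\ge3&-1+2/n&\kd\\
(3)&sp(2n)\times so(2n+2)\subset sp(4n(n+1))&-1/2&so(2n+1)\\
(4)&so(n)\times so(n)\subset so(2n),\ n\ge3\text{ odd}&2-n&sp(n-1)\\
&so(n)\times so(n)\subset so(2n),\ n\ge4\text{ even}&2-n&so(n-1)\\
(5)&sp(2n)\times sp(2n)\subset sp(4n)&-1-n&so(2n+1)\\
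(6)&sl(5)\times sl(5)\subset E_8&-5&\kd\\
(7)&sl(3)\times sl(3)\times sl(3)\subset E_6&-3&sl(3)
\end{array}
$$
\end{theorem}
\begin{proof}
Let $\p$ be the orthocomplement of $\k$ in $\g$. A combination of quadratic Sugawara vectors vanishes in $V$ if and only if the same combination of Casimir operators vanishes on $\p$. One direction is \cite[Proposition 5.1]{AKMPP}, and the other follows by applying the zero mode to $\p$.

In cases (0), (3), (4), (5), (7) the Casimir operators are proportional on $\p$ \cite[Section 5]{AKMPP}. So $\dd$ is simple, by Corollary \ref{quad}. In cases (1), (2), (6) they are linearly independent on $\p$. Indeed, there are two components with eigenvalues $(a,b)$ and $(b,a)$, where $0<a<b$. The exception is $n=4$ in case (2), where the four components have as eigenvalues the permutations of $(4,4,4,0)$. So in these cases $\dd$ is the product of its projections to the simple ideals of $\kd$.

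It remains to find these projections, and for ideals of type $A_1$ there is nothing to prove. The highest weights of $\p$ are weights of singular vectors, so they lie in $\dd$ by Theorem \ref{dec}. In cases (0) and (3) the Weyl vertex algebra is a positive energy $V$-module \cite[Section 5.2]{AKMPP}, and its generators give $(\omega_1,\omega_1)\in\dd$. In every case, each projection contains a nonzero multiple of $\omega_1$. By $(\dagger)$ it is the whole ideal, or else $so(2m-1)\subset so(2m)$. In case (3) the two projections are isomorphic, so $\dd\cong so(2n+1)$. Only (2) and (4) with $n=2m\ge6$ are left.

In case (2) the level is admissible: $k+h^\vee=p/m$ with $p=m(h^\vee-1)+1$. By \cite{KW}, the maximal ideal of $V^k(\g)$ starts in weight $m(p-h^\vee+1)>m$. The ideal attached to $so(2m-1)$ contains a nonzero vector of weight $m$, which therefore survives in $V$. Hence $\dd=\kd$.

In case (4), suppose that $\dd\cong so(n)$. Then $\Phi$ is injective on $\z(\k_1)$ and $\Phi(\z(\k_1))=\Phi(\z(\k_2))$. A reflection of the first copy of $\C^n$ induces an automorphism of $V$ fixing $\k_2$ pointwise. It must then fix $\z(\k_1)$. This is impossible, since it changes the sign of the Pfaffian, which is the symbol of an element of $\z(\k_1)$.
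\end{proof}

Case (7), and cases (3) with $n=1$ and (4) with $n=4$, also follow from the identifications with chiral algebras of class $\mathcal S$ in \cite{Ar}.

\begin{cor}[{\cite[Conjecture 5.5]{AKMPP}}]
Let $S^{(2)},\dots,S^{(n)}$ generate the center of $V^{-n}(sl(n))$. The kernel of
$$V^{-n}(sl(n))\otimes V^{-n}(sl(n))\to V_{-1}(sl(\C^n\otimes\C^n))$$
is generated by the vectors $S^{(k)}\otimes\vac-\vac\otimes S^{(k)}$, $2\le k\le n$.
\end{cor}
\begin{proof}
The dual algebra is the graph of an automorphism of $sl(n)$. This automorphism fixes $\s$ pointwise, so it is a diagram automorphism. It fixes $\omega_1$, so it is the identity. Thus $I_\dd$ is the kernel of the multiplication map $\z(sl(n))\otimes\z(sl(n))\to\z(sl(n))$.
\end{proof}

\subsection{Branching rules for the Weyl vertex algebra}
Let $\mathcal W(U)$ be the Weyl vertex algebra of a symplectic space $U$, with generators of weight $\frac12$. We identify partitions with highest weights in the usual way, and $[\Delta]$ denotes a shift of degrees by $\Delta$.

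\begin{theorem}\label{weyl}\
\begin{enumerate}
\item For $\k=sp(2n)\times so(2n+2)$ and $\dd=so(2n+1)$,
$$\mathcal W(\C^{2n}\otimes\C^{2n+2})\cong\bigoplus_{\l_1\ge\dots\ge\l_n\ge0}T^\dd_{(\l,\l)}\bigl[\,|\l|/2\,\bigr].$$
\item For $\k=sl(n)\times sl(n)$, $\dd=sl(n)$ and $U=\C^n\otimes\C^n$,
$$\mathcal W(U\oplus U^*)\cong\bigoplus_{\l_1\ge\dots\ge\l_n=0}M_\l\otimes T^\dd_{(\l,\l)},\qquad
\ch M_\l=\frac1{\theta(w^n)}\sum_{i=1}^n\frac{w^{|\l|-n\ell_i}}{\prod_{j\ne i}(1-q^{\ell_j-\ell_i})}.$$
Here $\ell_i=\l_i+n-i$, $\theta(u)=\prod_{m\ge0}(1-q^mu)(1-q^{m+1}/u)$, and $w=q^{1/2}\zeta$, where $\zeta$ records the charge.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems \ref{dec} and \ref{table} it suffices to expand the left side of \eqref{mult}. Let $x_i,y_k$ be the torus coordinates of the two factors.

(1) Put $\ell_i=\l_i+n+1-i$. For the weight $(\l,\l)$, the ratio $(z^\dd)^2/z^\kd$ equals $\varphi/\prod_i(1-q^{\ell_i})$. Set
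\begin{gather*}
\Delta(y,y')=y^{-1}\theta(yy')\theta(y/y'),\qquad\Theta(x,y)=\theta(q^{1/2}xy)\theta(q^{1/2}x/y),\\
K(x,y)=\sum_{\ell\ge1}\frac{q^{\ell/2}}{1-q^\ell}(x^\ell-x^{-\ell})(y^\ell+y^{-\ell}).
\end{gather*}
Then $\ch\mathcal W=\prod_{i,k}\Theta(x_i,y_k)^{-1}$. We use two classical identities:
\begin{align*}
K(x,y)-K(x,y')&=\frac{q^{1/2}\varphi^2\,x\theta(x^{-2})\Delta(y,y')}{\Theta(x,y)\Theta(x,y')},\\
\det_{1\le i,k\le n}\frac1{\Theta(x_i,y_k)}&=q^{n(n-1)/4}\,\frac{\prod_{i<j\le n}\Delta(x_i,x_j)\Delta(y_i,y_j)}{\prod_{i,k\le n}\Theta(x_i,y_k)}.
\end{align*}
In the first, both sides are elliptic in $y$, vanish at $y=y'$, and have the same simple poles and residues. The second is the elliptic Cauchy determinant \cite{Fro}.

Let $J$ be the determinant of size $n+1$ with rows $(K(x_i,y_k))_k$, $i\le n$, and last row $(1,\dots,1)$. Let $\delta$ be the Weyl denominator of $\k$. Subtracting the last column from the others and using both identities, we get
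$$J=q^{n(n+1)/4}\varphi^{-1}\,\delta\,\Pi\ch\mathcal W .$$
The Cauchy--Binet and Weyl character formulas give instead
$$J=q^{n(n+1)/4}\,\delta\sum_\l\frac{q^{|\l|/2}}{\prod_i(1-q^{\ell_i})}\,\chi_{(\l,\l)} .$$
Comparing with \eqref{mult}, the multiplicity of $T^\dd_{(\l,\l)}$ has character $q^{|\l|/2}$.

(2) Here $(z^\dd)^2=z^\kd$ and $\ch\mathcal W=\prod_{i,k}\theta(wx_iy_k)^{-1}$, with $\prod x_i=\prod y_k=1$. Frobenius' determinant \cite{Fro} reads
$$\det_{1\le i,k\le n}\frac{\theta(\tau wx_iy_k)}{\theta(\tau)\theta(wx_iy_k)}=\frac{\theta(\tau w^n)}{\theta(\tau)}\,w^{n(n-1)/2}\varphi^{2-2n}\,\delta\,\Pi\ch\mathcal W .$$
Expand the entries by Kronecker's formula $\varphi^2\theta(\tau u)/(\theta(\tau)\theta(u))=\sum_{\ell\in\Z}u^\ell/(1-\tau q^\ell)$, and apply Cauchy--Binet. The coefficient of $\chi_{(\l,\l)}$ gives
$$\ch M_\l=\frac{\theta(\tau)}{\varphi^2\theta(\tau w^n)}\sum_{m\in\Z}\frac{w^{|\l|+nm}}{\prod_i(1-\tau q^{\ell_i+m})}.$$
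Let $\tau\to1$. Since $\theta(\tau)/(1-\tau)\to\varphi^2$, only the terms $m=-\ell_i$ survive.
\end{proof}

\begin{rem}
The character identities in this proof are not new. They are forms of the index formulas for free hypermultiplets in \cite{GRRY,LPR}, and are related to the denominator identities of \cite{GR}. Likewise, the character formula of \cite{Ar} has the shape \eqref{mult}, with $\dd$ diagonal and one-dimensional multiplicity spaces. What Theorem \ref{dec} adds is that such an expansion exists for every critical embedding and always comes from a direct sum of modules. For the remaining cases of Theorem \ref{table} it reduces the branching problem to expanding $\ch V_k(\g)$; we have not carried out these expansions.
\end{rem}

\end{document}
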